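\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

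\title{Depth functions of ideals with Cohen--Macaulay Rees ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13C15, 13A30, 13D45, 14F06}
\keywords{depth functions, Rees rings, associated graded rings, supernatural vector bundles}

\begin{abstract}
We classify the depth functions of graded ideals with Cohen--Macaulay Rees ring in polynomial rings over an infinite field. They are the functions $f$ such that for each $k$ there is $j>k$ with $f(j)+j\leq f(k)+k+1$. More generally, we determine for every depth function how large the depth of the associated graded ring can be.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a graded ideal in a polynomial ring $S=K[x_1,\ldots,x_n]$. Its depth function $f(k)=\depth S/I^k$, $k\geq 1$, is eventually constant by Brodmann \cite{Br1}. Herzog and Hibi \cite{HH} conjectured that there is no other restriction. Examples with many local maxima were found in \cite{BHH}, and the conjecture was proved by H\`a, Nguyen, Trung and Trung \cite{HNTT}.

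The ideals whose depth functions are studied in practice very often have a Cohen--Macaulay Rees ring $\Rees(I)$. This holds for instance for all normal monomial ideals, and in particular for polymatroidal ideals and edge ideals of bipartite graphs. For such ideals $f$ is not arbitrary. Eisenbud and Huneke \cite[Proposition 3.3]{EH} showed in 1983 that the minimum of $f$ is $n-\ell(I)$, where $\ell(I)$ is the analytic spread, and that $f$ is constant from the first time it takes this value. The work of Herzog and Vladoiu \cite{HV} and of Nam and Varbaro \cite{NV} on constant depth functions rests on this theorem. It has been extended to modules \cite{BZ} and, recently, to Noetherian graded families of ideals \cite{WLW}. All these results concern the minimum of $f$. To our knowledge no restriction on the other values was known, nor was it known which functions occur.

The aim of this paper is to solve this classification problem. We say that a numerical function $f$ satisfies $(*_k)$ if
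\[
\tag{$*_k$} f(j)+j\leq f(k)+k+1\quad\text{for some } j>k.
\]
This is automatic if $f(k+1)\leq f(k)$. Otherwise it says that the increase has to be paid for: for some $i\geq 1$, the function must lie at least $i$ below $f(k)$ at the place $k+1+i$.

In the first section we show that, in any Noetherian local ring, $(*_k)$ holds whenever $f(k)$ is smaller than the depth of the associated graded ring $\gr_I(S)$ (Theorem~\ref{necessary}). It follows that if $\Rees(I)$ is Cohen--Macaulay, then at most $f(k)-(n-\ell(I))$ of the later values of $f$ exceed $f(k)$ (Corollary~\ref{count}). The persistence of the minimum, due to Eisenbud and Huneke, is the case in which this number is zero.

Section 2 contains the converse, which is the main result (Theorem~\ref{main}). Over an infinite field, every function which satisfies $(*_k)$ for all $k$ is the depth function of a graded ideal with Cohen--Macaulay Rees ring. If an eventually constant function violates $(*_k)$ for some $k$, then the largest possible depth of $\gr_I(S)$ is the least value $f(k)$ at which this happens. The condition $(*_k)$ is the one obeyed by the lowest nonvanishing cohomology of the twists of a vector bundle on projective space, by the exactness of the Tate resolution \cite{EFS}. Accordingly, our ideals are built from the supernatural bundles which Eisenbud and Schreyer \cite{ES} used in their proof of the Boij--S\"oderberg conjectures.

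The ideals we construct are in general not monomial. The restrictions of Section 1 apply to squarefree monomial ideals with Cohen--Macaulay Rees ring, the setting of \cite{HV}, but we do not determine which functions occur in this smaller class.

\section{Restrictions on depth functions}

In this section $(S,\mm)$ is a Noetherian local ring or a standard graded algebra over a field. We let $I\subset S$ be a proper ideal, graded in the second case, and write $f$ for its depth function. Depths of graded modules are taken at the graded maximal ideal, and the zero module has depth $\infty$. Our goal here is the following inequality.

\begin{Theorem}\label{necessary}
If $f(k)<\depth\gr_I(S)$, then $f$ satisfies $(*_k)$. In particular, if $\gr_I(S)$ is Cohen--Macaulay, then $f$ satisfies $(*_k)$ for all $k\geq 1$.
\end{Theorem}

Suppose that $S$ is a polynomial ring and $I\neq 0$, and put $\Rees=\Rees(I)$. The Depth Lemma, applied to $0\to\Rees_+\to\Rees\to S\to 0$ and to $0\to\Rees_+(1)\to\Rees\to\gr_I(S)\to 0$, gives the well-known inequality
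\begin{equation}\label{reesgr}
\depth\gr_I(S)\geq\depth\Rees(I)-1.
\end{equation}
Thus the theorem and the next corollary apply whenever $\Rees(I)$ is Cohen--Macaulay.

\begin{Corollary}\label{count}
Assume that $\gr_I(S)$ is Cohen--Macaulay, and let $k\geq 1$.
\begin{enumerate}
\item[(i)] There are at most $f(k)-\min f$ integers $j>k$ with $f(j)>f(k)$.
\item[(ii)] If $f(k+1)>f(k)$, then $f(j+1)\leq f(j)-2$ for some $j>k$. Hence a depth function which never drops by more than one in a single step is non-increasing.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) By repeated use of Theorem~\ref{necessary} we find $k=k_0<k_1<k_2<\cdots$ with
\begin{equation}\label{chain}
f(k_i)\leq f(k_0)-(k_i-k_0-i)\quad\text{for all } i.
\end{equation}
The number $k_i-k_0-i$ counts the integers between $k_0$ and $k_i$ which are skipped by the sequence. So $f(k_i)\leq f(k)$ for all $i$, and at most $f(k)-\min f$ integers are skipped altogether.

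(ii) By $(*_k)$, the function $j\mapsto f(j)+j$ takes, somewhere after $k+1$, a value smaller than its value at $k+1$. So it decreases at some step.
\end{proof}

\begin{Example}\label{small}
The function $1,2,1,0,0,\ldots$ stays at its minimum once it has reached it, so it is compatible with the theorem of Eisenbud and Huneke. It violates $(*_1)$. Therefore every ideal with this depth function has $\depth\gr_I(S)\leq 1$, and $\gr_I(S)$ is not Cohen--Macaulay.
\end{Example}

For the proof of Theorem~\ref{necessary} we use the $\Rees(I)$-module
\[
L=S[t]/\Rees(I)=\bigoplus_{k\geq 1}S/I^k,
\]
which has been studied by Puthenpurakal \cite{P}. Let $I=(a_1,\ldots,a_\mu)$, and let $K^\bullet$ be the Koszul cochain complex of $a_1t,\ldots,a_\mu t$. Let $C^\bullet$ be the \v{C}ech complex of a system of generators of $\mm$.

\begin{Lemma}\label{vanish}
The total complex of $C^\bullet\otimes K^\bullet\otimes L$ has no cohomology in degrees smaller than $\depth\gr_I(S)$.
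\end{Lemma}

\begin{proof}
Put $G=\gr_I(S)$. The module $L$ is the union of the submodules $\bigoplus_kI^{k-r}/I^k$, $r\geq 0$, where $I^j=S$ for $j\leq 0$. Their successive quotients are shifts of $G$. Hence it is enough to prove the assertion with $G$ in place of $L$. The cohomology of $K^\bullet\otimes G$ is annihilated by $\Rees(I)_+$. Therefore $C^\bullet\otimes K^\bullet\otimes G$ computes the local hypercohomology of $K^\bullet\otimes G$ with respect to the maximal ideal $\mm+\Rees(I)_+$. This vanishes below $\depth G$, because $K^\bullet\otimes G$ consists of direct sums of shifts of $G$ in nonnegative cohomological degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
The part of degree $k$ of the double complex in Lemma~\ref{vanish} gives a spectral sequence with
\[
E_1^{p,q}=H^q_\mm(S/I^{k+p})^{\binom{\mu}{p}},\qquad p\geq 0.
\]
Let $q=f(k)<\depth\gr_I(S)$. Then $E_1^{0,q}\neq 0$, whereas $E_\infty^{0,q}=0$ by the lemma. No differential arrives at the position $(0,q)$, so one of the differentials $E_r^{0,q}\to E_r^{r,q-r+1}$ with $r\geq1$ is nonzero. Thus $f(k+r)\leq f(k)-r+1$, which is $(*_k)$ with $j=k+r$.

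If $\gr_I(S)$ is Cohen--Macaulay, the only remaining case is $f(k)=\dim S$. Then $(*_k)$ holds with $j=k+1$.
\end{proof}

\section{Construction of ideals with given depth function}

From now on $K$ is an infinite field. We show that Theorem~\ref{necessary} gives all the restrictions there are.

\begin{Theorem}\label{main}
Let $f(1),f(2),\ldots$ be an eventually constant sequence of nonnegative integers.
\begin{enumerate}
\item[(a)] There is a nonzero graded ideal $I$ in a polynomial ring $S$ over $K$ with depth function $f$ and with Cohen--Macaulay Rees ring if and only if $f$ satisfies $(*_k)$ for all $k\geq 1$.
\item[(b)] Let $g\geq 0$ be an integer. There is a graded ideal $I$ in a polynomial ring $S$ over $K$ with depth function $f$ and with $\depth\gr_I(S)\geq g$ if and only if $f$ satisfies $(*_k)$ for all $k$ with $f(k)<g$.
\end{enumerate}
\end{Theorem}

Together with Theorem~\ref{necessary}, part (a) shows that one obtains no further functions by allowing ideals with Cohen--Macaulay associated graded ring in arbitrary Noetherian local rings.

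The proof has three steps. We first show how to convert a suitable module over the Rees ring of a normal monomial ideal into an ideal (Proposition~\ref{transfer}). Then we exhibit a monomial ideal over whose Rees ring each vector bundle on $\PP^r$ without higher cohomology in nonnegative twists gives such a module (Proposition~\ref{bundle}). Finally we choose the bundle.

We need some terminology. Let $A$ be a polynomial ring over $K$ of dimension $d$, let $\fa\subset A$ be a nonzero proper monomial ideal, and put $R=\Rees(\fa)$. All $R$-modules $M=\bigoplus_kM_k$ will be finitely generated and bigraded: besides the Rees degree $k$ they have an internal degree, which makes each $M_k$ a graded $A$-module. The word ``degree'' refers to $k$ unless we say otherwise. We call $M$ \emph{linearly presented} if it has a presentation with generators of degree $0$ and relations of degrees $0$ and $1$. We put
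\[
\reg M=\max\{k+i : H^i_{R_+}(M)_k\neq 0\}.
\]
Recall that $M$ is generated in degrees $\leq\reg M$, and that the kernel of a surjection $F\to M$ has regularity at most $\max\{\reg F,\reg M+1\}$; see \cite[Chapter 16]{BS}. Applying this over a polynomial ring $A[T]$ which maps onto $R$, we see that $M$ is linearly presented if $\reg M\leq 0$ and $M_k=0$ for $k<0$.

The idea of hiding a module in one layer of a primary ideal, used in the next proposition, appears in other forms in \cite[Theorem 4.1]{HH} and \cite{U}. The two Cohen--Macaulay arguments in its proof follow the treatment of conic classes in \cite{BG} and of Segre products and diagonals in \cite{GW}, \cite{CHTV}.

\begin{Proposition}\label{transfer}
Assume that $\fa$ is normal. Let $M'$ and $M''$ be linearly presented $R$-modules, and put $M=M'\oplus M''$. Suppose that
\begin{enumerate}
\item[(i)] $M'$ is locally free outside $V(R_+)$, and $H^i_{R_+}(M')_k=0$ for all $i$ and all $k\geq 1$;
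\item[(ii)] $M''_k=0$ for $k\gg 0$;
\item[(iii)] $\depth M_k\leq\depth\fa^k$ for all $k\geq 1$.
\end{enumerate}
Then there is a nonzero graded ideal $I$ in a polynomial ring $S\supset A$ such that $\depth S/I^k=\depth M_k$ for all $k\geq 1$, and
\[
\depth\Rees(I)\geq 1+\min\bigl(\{\dim S\}\cup\{\depth M''_k : k\geq 1\}\bigr).
\]
\end{Proposition}

\begin{proof}
Let $\MM$ be the graded maximal ideal of $R$. By Hochster's theorem \cite{Ho}, $R$ is Cohen--Macaulay of dimension $d+1$. Write $R$ as a quotient of $A[T_1,\ldots,T_\mu]$. By (i), the modules $\Ext^i_{A[T]}(M',A[T])$ with $i\geq\mu$ are supported on $V(T)$, so they live in finitely many degrees. By local duality we may therefore fix $c\geq 2$ with
\begin{equation}\label{choicec}
H^p_\MM(M')_k=0\quad\text{for } p\leq d \text{ and } k\leq 1-c.
\end{equation}

\emph{The ideal.} Since $M$ is linearly presented, there are a graded free $A$-module $F$ and a graded submodule $N\subset\fa F$ with
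\[
M_k=\fa^kF/\fa^{k-1}N\quad\text{for } k\geq 1.
\]
Let $\delta_1,\ldots,\delta_b$ be the internal degrees of a basis of $F$, and put $S=A[z_1,\ldots,z_c]$. Take $D>\max|\delta_i-\delta_j|$, take $a\gg 0$, and set
\[
s=4a,\qquad u_j=z_1^{3a+jD}z_2^{3a-jD+\delta_j}\quad(j=1,\ldots,b).
\]
All exponents of the $u_j$ lie in $[s/2,s)$, and no $u_j$ divides another one. Up to a shift of the internal degree we identify $F$ with $\bigoplus_jAu_j\subset S$. Put $v_i=z_i^s$, $\nn=(v_1,\ldots,v_c)$ and $\fu=(u_1,\ldots,u_b)$, and define graded ideals $I\subset J$ of $S$ by
\[
I=\fa\nn+\fa(z_1,\ldots,z_c)\fu+NS,\qquad J=\fa\nn+\fa\fu.
\]
Since $\fu^2\subset\nn^2$, we have $I^k=(\fa\nn)^{k-1}I$ and $J^k=(\fa\nn)^{k-1}J$.

The ring $S$ is free over $A[v]$, with basis the monomials $u$ in $z$ all of whose exponents are smaller than $s$. Regarding $\fa$ and $\nn$ as ideals of $A[v]$, we get
\begin{equation}\label{decomp}
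J^k=\bigoplus_{u\notin\fu}\fa^k\nn^ku\ \oplus\ \bigoplus_{u\in\fu}\fa^k\nn^{k-1}u .
\end{equation}
The ideal $I^k$ has the same decomposition, except that the summand $\fa^k\nn^{k-1}F$ is replaced by $\fa^k\nn^kF+\fa^{k-1}\nn^{k-1}N$. Consequently
\begin{equation}\label{layer}
J^k/I^k\cong M_k\otimes_KK[v]_{k-1}.
\end{equation}

\emph{The depth function.} Each summand in (\ref{decomp}) is the tensor product over $K$ of $\fa^k\subset A$ and a nonzero ideal of $K[v]$, so its depth is at least $\depth\fa^k+1$. Hence $\depth S/J^k\geq\depth\fa^k\geq\depth M_k$. Now (\ref{layer}) and the sequence $0\to J^k/I^k\to S/I^k\to S/J^k\to 0$ give $\depth S/I^k=\depth M_k$.

\emph{The Rees ring.} Let $E=\bigoplus_{k\geq0}\fa^k\nn^kt^k\subset A[v][t]$. By (\ref{decomp}), the $E$-module $\Rees(J)$ is a finite direct sum of copies of $E$ and of $E'=A[v]\oplus\bigoplus_{k\geq 1}\fa^k\nn^{k-1}t^k$. Let $\widetilde E$ be spanned by the monomials $mv^\alpha t^k$ with $m\in\fa^k$, $\alpha\in(\frac12\NN)^c$ and $|\alpha|\geq k$. Since $\fa$ is normal, $\widetilde E$ is a normal affine semigroup ring, and so it is Cohen--Macaulay. It is finite over $E$. Splitting it according to the class of $\alpha$ modulo the integers, we find $E$ and $(v_1v_2)^{1/2}E'$ among its direct summands. Thus $\depth\Rees(J)=d+c+1=\dim S+1$.

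By (\ref{layer}) we have $\Rees(J)/\Rees(I)=C'\oplus C''$, where $C'=\bigoplus_{k\geq 1}M'_k\otimes K[v]_{k-1}$, and $C''$ is defined in the same way from $M''$. By (ii), $\depth C''=\min_{k\geq 1}\depth M''_k$. In view of the Depth Lemma it remains to show that $\depth C'\geq d+c$.

Put $W=K[v](-1)$. Then $C'$ is the diagonal of the $R[v]$-module $M'\otimes_KW$, that is, the part where the degrees in the two factors agree. Its local cohomology is the diagonal of the local cohomology of $M'\otimes W$ with support in $P_1\cap P_2$, where $P_1=\MM R[v]$ and $P_2=(\mm_A,v)$. The diagonal of $H^i_{P_1}(M'\otimes W)=H^i_\MM(M')\otimes W$ is zero, because $W$ lives in degrees $\geq 1$ and $H^i_\MM(M')$ vanishes there by (i). The diagonal of $H^i_{P_2}(M'\otimes W)=H^{i-c}_{\mm_A}(M')\otimes H^c_\nn(W)$ is zero, because $M'$ lives in degrees $\geq 0$ and $H^c_\nn(W)$ in degrees $\leq 1-c$. By the Mayer--Vietoris sequence, the $i$th local cohomology of $C'$ is therefore
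\[
\bigoplus_{k\leq 1-c}H^{i+1-c}_\MM(M')_k\otimes H^c_\nn(W)_k .
\]
By (\ref{choicec}) this vanishes for $i<d+c$.
\end{proof}

We now specify the monomial ideal. Fix integers $r\geq 1$ and $e\geq 1$, and let
\[
A=K[x_0,\ldots,x_r,y_0,\ldots,y_r],\qquad d=2r+2,\qquad Y=y_0\cdots y_r,
\]
\[
\fb=(Y,\,x_0^eY/y_0,\ldots,x_r^eY/y_r),\qquad \fa=\fb\cap(x_0,\ldots,x_r)^{e+1},\qquad R=\Rees(\fa).
\]
Let $B=K[w_0,\ldots,w_r]$. It acts on $K[x,\lambda]$ by $w_i\mapsto\lambda x_i^e$, and on $K[y,\zeta_0,\ldots,\zeta_r]$ by $w_i\mapsto y_i\zeta_i$. The second ring is free over $B$, with basis the monomials $y^\gamma\zeta^\beta$ such that $\gamma_i\beta_i=0$ for all $i$. Hence
\[
H=K[x,\lambda]\otimes_BK[y,\zeta]=A[\lambda,\zeta]/(y_i\zeta_i-\lambda x_i^e : i=0,\ldots,r)
\]
is a complete intersection which is free over $K[x,\lambda]$. The substitution $\lambda\mapsto Yt$, $\zeta_i\mapsto x_i^eYt/y_i$ sends the basis monomials $x^\alpha\lambda^ay^\gamma\zeta^\beta$ of $H$ to distinct monomials. So it identifies $H$ with $\Rees(\fb)$. We give $H$ the bigrading
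\[
\deg x_i=(1,0),\quad\deg y_i=(0,0),\quad\deg\lambda=(-e,1),\quad\deg\zeta_i=(0,1).
\]
Then $H_{(j,k)}$ is spanned by the monomials of $\fb^k$ whose degree in $x$ is $j+ek$. Let $\Theta\subset H_{(0,1)}$ be the set of the $\zeta_i$ and of the $\lambda x^\alpha$ with $|\alpha|=e$.

\begin{Lemma}\label{base}
The ideal $\fa$ has the following properties.
\begin{enumerate}
\item[(i)] $\fa^k=\bigoplus_{j\geq k}H_{(j,k)}$. The ideal $R_+$ is generated by the elements $x_i\theta$ with $\theta\in\Theta$, and $R/(x)R=\bigoplus_kH_{(k,k)}$.
\item[(ii)] $\fa$ is normal, and $\reg R\leq d$.
\item[(iii)] $\depth\fa^k\geq 2$ for all $k$, and $\depth\fa^k\geq r+1$ for $k\leq e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A monomial $x^\alpha\lambda^ay^\gamma\zeta^\beta$ of bidegree $(j,k)$ has $a+|\beta|=k$ and $|\alpha|=j+ea$. If $j\geq k$, it is the product of $k$ elements $x_i\theta$ and a monomial of $A$ of degree $j-k$ in $x$. All three statements follow.

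(ii) The ideal $\fb^k$ is generated by the monomials $x^{e\beta}Y^k/y^\beta$ with $|\beta|\leq k$. So a monomial $x^\alpha y^\gamma$ of $A$ belongs to $\fa^k$ if and only if
\[
\alpha_i\geq e(k-\gamma_i)\ \text{ for all } i,\qquad\sum_{i\in\sigma}(k-\gamma_i)\leq k\ \text{ for all }\sigma\subset\{0,\ldots,r\},
\]
and $|\alpha|\geq(e+1)k$. These inequalities are linear and homogeneous in $(\alpha,\gamma,k)$, so $R$ is normal.

Thus $\Proj R$ is a toric variety whose fan has convex support, and $H^0(\cO(k))=\fa^k$ for $k\geq0$. By Demazure's theorem \cite[Theorem 9.2.3]{CLS}, a globally generated line bundle on such a variety has no higher cohomology. Hence $H^i_{R_+}(R)_k=0$ for $k\geq 0$. Since $H^i_{R_+}$ vanishes for $i>\dim R=d+1$, we get $\reg R\leq d$.

(iii) The part of degree $k$ of the Koszul complex of the equations of $H$ resolves $\fb^k$. So $\pd\fb^k\leq r+1$, that is, $\depth\fb^k\geq r+1$. The module $\fb^k/\fa^k=\bigoplus_{j<k}H_{(j,k)}$ is finite and torsion free over $K[y]$, and so has positive depth. If $j<e$, then $\bigoplus_{a\geq 0}K[x]_{j+ea}\lambda^a$ is a free $B$-module, being a direct summand of $K[x]$ regarded as a module over $K[x_0^e,\ldots,x_r^e]$. By base change, $H_{(j,k)}$ is then free over $K[y]$. So $\depth\fb^k/\fa^k\geq r+1$ for $k\leq e$. Now apply the Depth Lemma.
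\end{proof}

The next result relates the cohomology of a vector bundle to the depths of the components of an $R$-module. We put $\kappa=5r+4$. It is essential that this number does not depend on $e$.

\begin{Proposition}\label{bundle}
Let $\cF\neq 0$ be a vector bundle on $\PP^r$ with $H^i(\cF(j))=0$ for all $i>0$ and $j\geq 0$. For $k\geq 1$ let
\[
\varphi(k)=\min\{i : H^i(\cF(\kappa+k-ea))\neq 0\text{ for some } a\geq 1\}.
\]
Then there is a linearly presented $R$-module $M'$ which satisfies condition {\em (i)} of Proposition~\ref{transfer}, and for each $k\geq 1$ there is an exact sequence
\[
0\longrightarrow M'_k\longrightarrow P\longrightarrow P'\longrightarrow 0
\]
of $A$-modules, where $P$ is a direct sum of powers $\fa^j$ with $j\leq\kappa+k$, and $\depth P'=\varphi(k)+1$.
\end{Proposition}

\begin{proof}
Let $\Gamma=\bigoplus_{j\geq 0}H^0(\cF(j))$. This is a finitely generated $K[x]$-module whose local cohomology lives in negative degrees. Consider the bigraded $H$-module $\Gamma_H=\Gamma\otimes_{K[x]}H$ and its diagonal
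\[
Q=\bigoplus_{k\geq 0}(\Gamma_H)_{(k,k)}.
\]
It is a finitely generated module over $R/(x)R$, with the internal grading induced by those of $\Gamma$ and of $H\subset A[t]$. For $k\geq 0$ put $V_k=\bigoplus_{a\geq 0}\Gamma_{k+ea}\lambda^a$. This is a $B$-module, graded by $a$, and
\begin{equation}\label{basechange}
(\Gamma_H)_{(k,*)}=V_k\otimes_BK[y,\zeta].
\end{equation}

\emph{The depth of $Q_k$.} The module $V_k$ consists of the global sections of the nonnegative twists of the direct image of $\cF(k)$ under the finite map $(x_i)\mapsto(x_i^e)$ of $\PP^r$. Therefore $H^0_{(w)}(V_k)=0$, and
\begin{equation}\label{locV}
H^{i+1}_{(w)}(V_k)=\bigoplus_{a<0}H^i(\cF(k+ea))\quad\text{for } i\geq 0.
\end{equation}
So $V_k$ has regularity at most $r$ and projective dimension at most $r$. All shifts in its minimal free resolution thus lie in $[0,2r]$. Tensor this resolution with $K[y,\zeta]$, which is flat over $B$, and take the part of degree $k$ in $\zeta$. By (\ref{basechange}) we obtain a free resolution of $Q_k$ over $K[y]$. It is minimal, since the $w_i$ are mapped into $(y)$. For $k\geq 2r$ it has the same length as the resolution of $V_k$. Hence $\depth Q_k=\depth V_k$ for $k\geq 2r$, and (\ref{locV}) yields
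\begin{equation}\label{depthQ}
\depth Q_{\kappa+k}=\varphi(k)+1\quad\text{for } k\geq 1.
\end{equation}

\emph{The regularity of $Q$.} Since $\lambda x_i^e=y_i\zeta_i$, the set $\Theta$ generates $(\zeta)$ up to radical in $H$. So $H^i_{R_+}(Q)$ is the diagonal of $H^i_{(x)\cap(\zeta)}(\Gamma_H)$. The module $H^i_{(x)}(\Gamma_H)=H^i_{(x)}(\Gamma)\otimes_{K[x]} H$ vanishes in all bidegrees $(j,k)$ with $j\geq 0$. The same then holds for $H^i_{(x,\zeta)}(\Gamma_H)$, because the $\zeta_i$ have first degree $0$. By (\ref{basechange}) and the bound on the shifts, $H^i_{(\zeta)}(\Gamma_H)_{(j,k)}=0$ for $j\geq0$ and $k>2r-(r+1)$. Now the Mayer--Vietoris sequence shows that $H^i_{R_+}(Q)_k=0$ for $k\geq r$. Hence $\reg Q\leq r+d$.

\emph{The local structure of $Q$.} Let $h=x_i\theta$ be one of the generators of $R_+$. The module $(\Gamma_H)_h$ is projective over $H_h$, because $\cF$ is locally free. The ring $H_h$ has the units $x_i$ and $\theta$, of bidegrees $(1,0)$ and $(0,1)$. So $(\Gamma_H)_h$ is extended from its part of bidegree $(0,0)$, and it follows that $Q_h$ is projective over $(R/(x)R)_h$. Moreover $(x)R_h=x_iR_h$, since $x_l=x_i\cdot x_l\theta/h$ for all $l$. Thus $Q_h$ has projective dimension at most $1$ over $R_h$.

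\emph{The module $M'$.} Choose an exact sequence $0\to\Omega\to F\to Q\to 0$, where $F$ is a free $R$-module with generators in degrees between $0$ and $r+d$. Then $\Omega$ is locally free outside $V(R_+)$. By Lemma~\ref{base}(ii), $\reg F\leq r+2d=\kappa$, and so $\reg\Omega\leq\kappa$. Put $M'=\bigoplus_{k\geq 0}\Omega_{\kappa+k}$. Then $\reg M'\leq 0$, so $M'$ is linearly presented and satisfies condition (i) of Proposition~\ref{transfer}. By (\ref{depthQ}) we may take $P=F_{\kappa+k}$ and $P'=Q_{\kappa+k}$.
\end{proof}

The following modules are needed only for part (b) of Theorem~\ref{main}.

\begin{Lemma}\label{finite}
Let $k_0\geq 1$ and $1\leq p\leq r$. There is a linearly presented $R$-module $M''$ with $\depth M''_k=r$ for $0\leq k<k_0$, with $\depth M''_{k_0}=r-p$, and with $M''_k=0$ for $k>k_0$.
\end{Lemma}

\begin{proof}
Put $A'=K[y_1,\ldots,y_r]$, $T_0=x_0\zeta_0$ and $T_1=x_1\zeta_0$. Setting $\lambda$, $y_0$, $\zeta_1,\ldots,\zeta_r$ and $x_2,\ldots,x_r$ equal to zero in $H$, we obtain a surjection of $R/(x)R$ onto the polynomial ring $A'[T_0,T_1]$. The kernel of $R\to A'[T_0,T_1]$ is generated by the $x_i$, by $y_0$, and by the $x_i\theta$ other than $T_0,T_1$. These have degrees $0$ and $1$, so it is enough to find a linearly presented module over $A'[T_0,T_1]$.

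On $\PP^1_{A'}$ consider the extension
\[
0\longrightarrow\cO(-k_0-2)\longrightarrow\cK\longrightarrow\cO(-k_0)^p\longrightarrow 0
\]
with class $(y_1,\ldots,y_p)\in H^1(\cO(-2))^p=(A')^p$, and put $M''=\bigoplus_{k\geq 0}H^1(\cK(k))$. This module is bigraded, since the class is homogeneous. The cohomology sequence shows that $M''_k$ is nonzero and free over $A'$ for $k<k_0$, that $M''_{k_0}=A'/(y_1,\ldots,y_p)$, and that $M''_k=0$ for $k>k_0$. The Koszul sequence $0\to\cK(k-2)\to\cK(k-1)^2\to\cK(k)\to 0$ gives exact sequences
\[
H^1(\cK(k-2))\longrightarrow H^1(\cK(k-1))^2\longrightarrow H^1(\cK(k))\longrightarrow 0.
\]
Hence $\Tor_i^{A'[T_0,T_1]}(M'',A')_k=0$ for $k>i$ and $i=0,1$. So $M''$ is linearly presented.
\end{proof}

We recall the supernatural bundles of \cite[Section 6]{ES}. Let $\rho_1,\ldots,\rho_r$ be integers, not necessarily distinct. Let $\pi\colon(\PP^1)^r\to\PP^r$ be a finite morphism with $\pi^*\cO(1)=\cO(1,\ldots,1)$. Then $\pi_*\cO(-\rho_1-1,\ldots,-\rho_r-1)$ is a vector bundle, which we call the bundle with \emph{roots} $\rho_1,\ldots,\rho_r$. By the K\"unneth formula, its $j$th twist has no cohomology if $j$ is a root. Otherwise it has nonzero cohomology in exactly one degree, namely the number of indices $i$ with $\rho_i>j$. The condition $(*_k)$ enters the construction through the choice of the roots.

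\begin{Lemma}\label{roots}
Let $1\leq g\leq\infty$. Assume that $f(k)=0$ for $k\geq N$, and that $f$ satisfies $(*_k)$ whenever $f(k)<g$. Let $k_0\leq N$ with $f(k_0)<g$. Then there is a finite set $Z$ of positive integers with $k_0\notin Z$ such that
\[
|\{z\in Z : z>k\}|\geq f(k)\quad\text{for all } k\geq 1 \text{ with } k\notin Z,
\]
and equality holds for $k=k_0$. For $k_0=N$ one may take $Z=\{1,\ldots,N-1\}$.
\end{Lemma}

\begin{proof}
Choose $k_0<k_1<\cdots<k_m$ satisfying (\ref{chain}), where $m$ is the first index with $k_m\geq N$. This is possible, because $f(k_i)\leq f(k_0)<g$ at each step. By (\ref{chain}), the number $\nu=f(k_0)-(k_m-k_0-m)$ is nonnegative. Put
\[
Z=\{1,\ldots,k_m+\nu\}\setminus\{k_0,\ldots,k_m\}.
\]
The number of elements of $Z$ above $k_i$ is $f(k_0)-(k_i-k_0-i)$. This is at least $f(k_i)$, and equal to it for $i=0$. All other $k\notin Z$ exceed $N$, and there $f(k)=0$.
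\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary by Theorem~\ref{necessary} and (\ref{reesgr}). We prove the two converses together, with $g=\infty$ in case (a).

Suppose first that $g\leq\min f$. By \cite{HNTT}, every eventually constant function with nonnegative integer values is the depth function of a monomial ideal $I$. All modules $I^k/I^{k+1}$ then have depth at least $g$, and hence so has $\gr_I(S)$.

So assume that $g>\min f$. Adjoining a variable to $S$ raises the depth function, the depth of the Rees ring and the depth of the associated graded ring by one. Hence we may assume that $\min f=0$ and $g\geq 1$. If $f(k)=0$, then $(*_k)$ forces $f(k+1)=0$. Fix $N$ with $f(k)=0$ for $k\geq N$.

For each $k_0\leq N$ with $f(k_0)<g$ choose a set $Z(k_0)$ as in Lemma~\ref{roots}, with $Z(N)=\{1,\ldots,N-1\}$. Choose $r\geq\max f+3$ such that $r\geq|Z(k_0)|$ for all these sets, and such that $r\geq g$ if $g$ is finite. Then choose $e\geq\kappa+N$ such that $e\geq\kappa+z$ for all elements $z$ of these sets. Let $\cF(k_0)$ be the bundle on $\PP^r$ whose roots are the numbers $\kappa-e+z$ with $z\in Z(k_0)$, together with $r-|Z(k_0)|$ copies of $\kappa-e$. Let $\cF$ be the direct sum of the bundles $\cF(k_0)$. No root is positive, so Proposition~\ref{bundle} applies to $\cF$. We claim that
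\begin{equation}\label{phif}
\varphi(k)\geq f(k)\ \text{ for all } k\geq1,\quad\text{with equality if } f(k)<g.
\end{equation}

If $k\geq N$, then $\kappa+k-e$ exceeds all roots of the summand $\cF(N)$, so $\varphi(k)=0$. Let $k<N$. For $a\geq 2$ the number $\kappa+k-ea$ is smaller than all roots, so these twists have cohomology only in degree $r$. For $a=1$, the twist of the summand $\cF(k_0)$ has no cohomology if $k\in Z(k_0)$. Otherwise it has cohomology exactly in degree $|\{z\in Z(k_0):z>k\}|$. Thus (\ref{phif}) follows from Lemma~\ref{roots}.

Let $M'$ be the module given by Proposition~\ref{bundle}. By Lemma~\ref{base}(iii) and the choice of $r$ and $e$, we have
\[
\depth\fa^j\geq f(k)+2\quad\text{for all } k\geq1 \text{ and } j\leq\kappa+k.
\]
So (\ref{phif}) and the Depth Lemma show that $\depth M'_k\geq f(k)+2$, with equality if $f(k)<g$. Let $M''$ be the direct sum of the modules of Lemma~\ref{finite}, taken for all $k_0$ with $f(k_0)\geq g$, and with $p=r-f(k_0)-2$. In case (a) this means $M''=0$. Then $\depth M''_k\geq g+2$ for all $k\geq 1$, and the module $M=M'\oplus M''$ satisfies
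\[
\depth M_k=f(k)+2\leq\depth\fa^k\quad\text{for all } k\geq 1.
\]
By Proposition~\ref{transfer} there is a graded ideal $I\subset S$ with depth function $f+2$ and with $\depth\Rees(I)\geq 1+\min\{\dim S,g+2\}$.

The modules $S/I^k$ have only finitely many associated primes altogether \cite{Br2}, and the maximal ideal is not among them. As $K$ is infinite, some linear form $h$ is regular on all $S/I^k$. Then $I^k\cap hS=hI^k$, so $\Rees(I)/h\Rees(I)$ is the Rees ring of the image of $I$ in the polynomial ring $S/hS$. Passing to $S/hS$ lowers the dimension, the depth function and the depth of the Rees ring by one. After doing this twice we have a nonzero graded ideal $I\subset S$ with depth function $f$ and with
\[
\depth\Rees(I)\geq 1+\min\{\dim S,g\}.
\]
In case (a) this says that $\Rees(I)$ is Cohen--Macaulay. In case (b) we have $\dim S\geq r\geq g$, and (\ref{reesgr}) gives $\depth\gr_I(S)\geq g$.
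\end{proof}

We close with examples which show that Corollary~\ref{count} is sharp, and that a Cohen--Macaulay Rees ring is compatible with strong oscillation of the depth.

\begin{Example}
(i) Let $h>m\geq 1$. The function $m,h,\ldots,h,0,0,\ldots$, in which $h$ is repeated $i$ times, satisfies all conditions $(*_k)$ if and only if $i\leq m$. For $i=m$ it belongs to an ideal with Cohen--Macaulay Rees ring for which the bound of Corollary~\ref{count}(i) is attained at $k=1$. For $i>m$ the largest possible depth of the associated graded ring is $m$.

(ii) For $h>m\geq1$ the function
\[
m,\ h,\ m-1,\ h,\ m-2,\ \ldots,\ 1,\ h,\ 0,\ 0,\ \ldots
\]
satisfies all conditions $(*_k)$. Hence an ideal with Cohen--Macaulay Rees ring can have a depth function with any number of strict local maxima, of any sufficiently large height.
\end{Example}

\end{document}
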